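\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}

\begin{document}
\title{Obedience by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer sends signals to the players of a game and applies a continuous evaluation to her set of equilibrium payoffs. Whitmeyer (2026) finds the evaluations for which she loses nothing by using obedient recommendations. With incomplete information only the maximum qualifies, and with complete information the monotone ones form an explicit family. I give simpler proofs of both theorems at full strength. The first uses a game with one more state than a player has actions. The second uses the battle of the sexes, which has one more equilibrium than a player has actions.
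\end{abstract}

A recommendation is a short message: an agent with two actions can be told only two things. This costs a principal nothing if she gets to pick the equilibrium. What if she instead judges a device by some function $\V$ of all of her equilibrium payoffs?

\citet{W26a} answers this question for continuous $\V$ that lie between the minimum and the maximum. Obedient direct devices suffice in all games of incomplete information \textbf{exactly when $\V=\max$}. For monotone $\V$, they suffice in all games of complete information \textbf{exactly when $\V(S)=\max\{\min S,h(\max S)\}$} for a suitable $h$. In both theorems the work lies in necessity, which calls for games in which some indirect device beats every direct one. I supply games for which this is easier to check.

For the first theorem I use $k+1$ actions and $k+2$ states. Full disclosure yields the principal's best outcome as the unique equilibrium. A direct device that comes near this outcome must spend a signal on each of $k$ states, so it pools the other two, and bad equilibria appear there. A single estimate on best replies locates every equilibrium of every such device. There is no need to solve for mixed equilibria, to tune the principal's payoffs to them, or to take limits of devices.

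For the second I let two agents play the battle of the sexes and show them a three-sided die. They then play a Nash equilibrium after each roll, so there are no new equilibria to compute. A third agent, who has four actions and opposes the principal, makes it best for her that all three Nash equilibria be used. Two signals per agent can imitate this lottery only in a way that also lets both agents reverse their actions, which is very bad for her. The resulting inequality for $\V$ iterates to the formula.

\subsection*{Related Work}

The theorems below, and the corollary and proposition that accompany them, are due to \citet{W26a} and carry the same numbers there. Only the proofs are new, and they use none of his lemmas.\footnote{The obedience principle itself is classical: see \citet{A74}, \citet{M82} and \citet{BM16}. For its failure under adversarial selection, see \citet{BM19} and \citet{MPT20}.} I keep several of his ideas. With incomplete information, these are the use of target actions to exhaust a direct device's signals and the use of hidden roles whose disclosure destroys bad equilibria.\footnote{His game has $2(k+1)^2$ states and quadratic losses in the differences, modulo $k+1$, between actions and targets. \citet{W26b} uses a related game for the revelation principle.} With complete information, they are the reduction to the best and worst payoffs, the addition of a third agent who shapes the principal's payoff, and the sufficiency argument.

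The idea of using an indirect device to remove a disobedient equilibrium comes from \citet{Ray02}, who studies the game of chicken, with and without a sunspot. Whitmeyer takes one of Ray's devices, lists seven equilibria of its nontrivial component, and builds his third agent from a difference of two convex functions. I replace that device with a common lottery over Nash equilibria, as in \citet{A74}, and the third agent with an adversary.

Finally, two coordination games of \citet{LSV09} appear below. The proof of Lemma~\ref{lem:endpoints} uses, as Whitmeyer's does, a version of the game in their Proposition~1. The game played in my two pooled states is a version of the perturbed game in their Section~3, whose equilibria are all nearly pure.

\section{Intuition}

Suppose the principal values the set $\{a,b\}$ at less than its maximum $b$. Give two agents the actions $0$ and $1$, and let there be three equally likely states, $\alpha_1$, $\alpha_2$ and $1$. In state $1$ the principal wants action $1$, which is dominant. In the other states she wants action $0$, and for a small $\eps>0$ the agents' payoffs are
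\[
\begin{array}{c|cc}
\alpha_1 & 0 & 1\\ \hline
0 & (0,0) & (0,-\eps)\\
1 & (2\eps-1,0) & (2\eps,-\eps)
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\alpha_2 & 0 & 1\\ \hline
0 & (0,0) & (0,2\eps-1)\\
1 & (-\eps,0) & (-\eps,2\eps).
\end{array}
\]
If the state is announced, then in each of these games one agent refuses to play $1$, and so the other does too. The principal gets what she wants.

A direct device that serves her almost as well must use one of its two signals for state $1$. That leaves one signal for $\alpha_1$ and $\alpha_2$. Summed over these states, action $1$ pays $\eps$ less the probability that the other agent fails to match it. Thus $(1,1)$ becomes a strict equilibrium, and I let it give the principal $a$. Moreover, no one plays $1$ unless he is almost sure to be matched, so every equilibrium is close to $(0,0)$ or to $(1,1)$. Her payoff set is then close to $\{a,b\}$, which is enough because $\V$ is continuous. For a larger payoff set I add one action and one state for each further payoff.

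\subsection{Complete information}

The battle of the sexes has two pure equilibria and a mixed one. Playing each a third of the time gives the action distribution on the left below.
\[
\frac1{27}\begin{pmatrix}11&4\\1&11\end{pmatrix}
\qquad\qquad
\frac1{27}\begin{pmatrix}11&1\\4&11\end{pmatrix}
\]
With two signals each, the agents can reach it in equilibrium only if their signals have this very distribution, up to labels. Each agent is then confident that the other holds the same signal, so both may just as well do the opposite of what they are told. This gives the distribution on the right. In any lottery over Nash equilibria the upper-right entry is four times the lower-left one. A linear penalty can therefore punish the reversed play as heavily as I like without affecting any equilibrium under the die.

\section{The Design Problem}

An \textit{environment} $E$ consists of a finite state space $\Theta$ with a full-support prior, finitely many agents with finite action sets $A_i$, and payoffs $u_i(\theta,x)$ for the agents and $v(\theta,x)$ for the principal, where $x\in A=\times_iA_i$. It has \textit{complete information} if there is only one state.

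A \textit{device} $\lambda$ consists of finite signal sets $T_i$ and, for each state, a distribution on $\times_iT_i$. Agent $i$ sees only his signal $t_i$ and then chooses an action, possibly at random. \textit{Equilibrium} means Bayesian Nash equilibrium. The principal's expected payoffs across equilibria form a nonempty compact set $S(\lambda)$, written $S_v(\lambda)$ when $v$ varies. Renaming an agent's signals leaves this set unchanged. A device is \textit{direct} if $T_i=A_i$ for all $i$, and it is \textit{obedient} if, in addition, playing one's signal is an equilibrium.

Let $\K(\R)$ be the space of nonempty compact subsets of $\R$ with the Hausdorff distance $d_H$. Throughout, the evaluation $\V\colon\K(\R)\to\R$ is continuous and \textit{internal}, meaning that $\min S\le\V(S)\le\max S$. The \textit{value} of $\lambda$ is $\V(S(\lambda))$. Write $W(E)$ for the supremum of values over all devices and $W^O(E)$ for the supremum over obedient direct devices.

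The obedient direct devices form a nonempty polytope. Let $B(E)$ be the principal's largest payoff from obedient play of one of them, and let $q^B$ attain it. The classical obedience argument gives
\begin{equation}\label{eq:classical}
\max S(\lambda)\le B(E)=\max S(q^B)\qquad\text{for every device }\lambda.
\end{equation}
Indeed, given an equilibrium of $\lambda$, recommend the actions that it generates. This direct device is obedient, since any deviation from it could have been made under $\lambda$, and obedience gives the principal the same payoff.

\section{Incomplete Information}

\begin{theorem}\label{thm:incomplete}
These three conditions are equivalent.
\begin{enumerate}
\item Every environment satisfies $W^O(E)=W(E)$.
\item For each environment and each device, some obedient direct device has at least as high a value.
\item $\V=\max$ on $\K(\R)$.
\end{enumerate}
If they fail, some two-agent environment has a device $\lambda$ with exactly one equilibrium for which $\sup_{q\text{ direct}}\V(S(q))<\V(S(\lambda))=W(E)$.
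\end{theorem}

Under (iii), \eqref{eq:classical} shows that $q^B$ is optimal among all devices and has value $B(E)$. So (iii) implies (ii), which clearly implies (i). The rest follows from one lemma.

\begin{lemma}\label{lem:incomplete}
Let $F=\{b=a_0>a_1>\dots>a_k\}$ with $k\ge1$, and let $\eta>0$. There are a two-agent environment with $v\le b$ and a $\delta>0$ such that
\begin{enumerate}
\item announcing the state leads to a unique equilibrium, with payoff $b$; and
\item every direct device $q$ has $\max S(q)\le b-\delta$ or $d_H(S(q),F)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both agents have actions $0,\dots,k$. There are $N=k+2$ equally likely states, $\alpha_1,\alpha_2,1,\dots,k$. The \textit{target} $\tau$ is $0$ in states $\alpha_1$ and $\alpha_2$, and it is $j$ in state $j$. Put $\ell_j=N(b-a_j)/4$ for $j\ge1$ and $\ell_0=\ell_1$, so that $0<\ell_0\le\dots\le\ell_k$. Fix $\eps\in(0,1/2)$ with $10\ell_k\eps\le\eta$, and let
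\[
u_i(\theta,x)=
\begin{cases}
0, & x_i=\tau,\\
-\eps, & x_i\ne\tau,\ \theta\ne\alpha_i,\\
2\eps-\ind\{x_1\ne x_2\}, & x_i\ne\tau,\ \theta=\alpha_i,
\end{cases}
\]
\[
v(\theta,x)=b-\ell_{x_1}\ind\{x_1\ne\tau\}-\ell_{x_2}\ind\{x_2\ne\tau\}.
\]

Suppose the state is announced. The target is strictly dominant for agent $i$ unless the state is $\alpha_i$. In that state the other agent plays the target, so missing it pays $2\eps-1<0$. Hence both always play the target, which proves (i).

For (ii), let $\delta=\ell_1\eps/(12N)$, and let the direct device $q$ have an equilibrium with payoff above $b-\delta$. In it, each agent misses the target with probability less than $\eps/(12N)$. The same is then true of his best deterministic guess of $\tau$ from his signal. Each of the $k+1$ targets has probability at least $1/N$, so each is guessed after some signal. As there are only $k+1$ signals, the guessing rule is a bijection. After renaming signals, therefore,
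\begin{equation}\label{eq:accurate}
t_1=t_2=\tau\quad\text{outside an event of probability less than }\eps/(6N).
\end{equation}

Now fix an agent $i$ and any strategy $\sigma_{-i}$ of the other, and let $p$ be the other's mixed action after signal $0$. The best replies after signal $t$ are the actions $y$ that maximize
\[
U(t,y)=N\,\mathbb E\big[\ind\{t_i=t\}\,u_i(\theta,y,\sigma_{-i}(t_{-i}))\big].
\]
Define $U^0$ in the same way with both signals replaced by $\tau$. For $j\ge1$,
\[
U^0(j,y)=-\eps\ind\{y\ne j\},\qquad U^0(0,0)=0,\qquad U^0(0,j)=\eps-(1-p(j)).
\]
Since $|u_i|\le1$, \eqref{eq:accurate} gives $|U-U^0|\le\eps/3$. So an action that beats another by at least $\eps$ under $U^0$ also beats it under $U$. It follows that
\begin{enumerate}[label=(\alph*)]
\item after a signal $j\ge1$, the only best reply is $j$;
\item after signal $0$, any action $j$ with $p(j)=1$ is a best reply; and
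\item after signal $0$, an action $j\ge1$ is a best reply only if $p(j)>1-2\eps$.
\end{enumerate}

Say that a strategy profile has \textit{type} $j$ if each agent follows every nonzero signal and plays $j$ with probability above $1-2\eps$ after signal $0$. By (a) and (b), there is an equilibrium of each type $j=0,\dots,k$. Conversely, every equilibrium has a type. By (a), nonzero signals are followed. After signal $0$, either both agents surely play $0$, or one of them sometimes plays some $j\ge1$. In the latter case, apply (c) first to him and then to the other agent.

If the agents always played $j$ when $\tau=0$ and played $\tau$ otherwise, the principal would get exactly $a_j$. By \eqref{eq:accurate}, a profile of type $j$ departs from this play with probability at most $\eps/(6N)+4\eps\le5\eps$. As $v$ takes values in $[b-2\ell_k,b]$, its payoff is within $10\ell_k\eps\le\eta$ of $a_j$. Thus $d_H(S(q),F)\le\eta$.
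\end{proof}

\subsection{Necessity}

Suppose (iii) of Theorem~\ref{thm:incomplete} fails, so that $\V(S)<b=\max S$ for some $S$. By internality, $S$ is not a singleton. By continuity, there are $r<b$ and $\eta>0$ such that $\V\le r$ on all sets within $2\eta$ of $S$. Apply Lemma~\ref{lem:incomplete} to a finite $F\subseteq S$ that contains both endpoints of $S$ and is within $\eta$ of it. Every direct device has value at most $\max\{b-\delta,r\}<b$. Announcing the state has a unique equilibrium and value $b$, and no device does better because $v\le b$. So (i) fails, and the last claim of the theorem holds. \qed

\section{Complete Information and Payoff Monotonicity}

From here on there is a single state. Let $\mathsf N(E)$ be the compact set of the principal's payoffs at Nash equilibria of the underlying game. ``Increasing'' is meant in the weak sense.

\begin{axiom}[Payoff Monotonicity]\label{ax:mono}
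For any game among the agents and any device $\lambda$, if $v\le w$ pointwise, then $\V(S_v(\lambda))\le\V(S_w(\lambda))$.
\end{axiom}

\begin{theorem}\label{thm:complete}
Under Axiom~\ref{ax:mono}, these three conditions are equivalent.
\begin{enumerate}
\item Every complete-information environment satisfies $W^O(E)=W(E)$.
\item For each complete-information environment and each device, some obedient direct device has at least as high a value.
\item For some increasing $h\colon\R\to[-\infty,\infty)$ that is continuous in the extended-real topology and has $h(b)\le b$ for all $b$,
\begin{equation}\label{eq:formula}
\V(S)=\max\{\min S,h(\max S)\}\qquad(S\in\K(\R)).
\end{equation}
\end{enumerate}
The only possible such function is $h(b)=\inf_{a\le b}\V(\{a,b\})$.
\end{theorem}

\begin{corollary}\label{cor:value}
When these conditions hold, both suprema are attained and equal $\max\{\min\mathsf N(E),h(B(E))\}$.
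\end{corollary}

\begin{proposition}\label{prop:failure}
When they fail, some three-agent complete-information environment, with action sets of sizes $2$, $2$ and $4$, has a device $\lambda$ for which $|S(\lambda)|=2$ and $\sup_{q\text{ direct}}\V(S(q))<\V(S(\lambda))=W(E)$.
\end{proposition}

I need two lemmas. The first says that only the endpoints of a payoff set matter.

\begin{lemma}\label{lem:endpoints}
Under Axiom~\ref{ax:mono}, if $\min S\le\min S'$ and $\max S\le\max S'$, then $\V(S)\le\V(S')$.
\end{lemma}

\begin{proof}
Each set is a limit of finite subsets that contain its endpoints, so by continuity I may take $S$ and $S'$ finite. Let $I=\{(s,s')\in S\times S':s\le s'\}$. Every $s$ pairs with $\max S'$ and every $s'$ with $\min S$, so the projections of $I$ are $S$ and $S'$.

Give two agents the action set $I$ and fix $o\in I$. An agent gets $0$ if he plays $o$ or matches the other, and $-1$ otherwise. An action other than $o$ is a best reply only if it is surely matched, so the Nash equilibria are exactly the pure profiles with equal actions. Let $v$ and $w$ be the first and second coordinates of agent 1's action. Then $v\le w$, and a device with constant signals has payoff sets $S$ under $v$ and $S'$ under $w$.
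\end{proof}

\begin{lemma}\label{lem:complete}
Let $c<a<b$ and $b'=a+\frac{24}{25}(b-a)$. There is an environment with action sets of sizes $2$, $2$ and $4$ in which
\begin{enumerate}
\item every device has $\min S\le a$ and $\max S\le b$;
\item some device $\lambda$ has $S(\lambda)=\{a,b\}$; and
\item every direct device $q$ has $\max S(q)\le b'$ or $\min S(q)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whatever agent 3 does, agents 1 and 2 have payoffs
\[
\begin{array}{c|cc}
 & 0 & 1\\ \hline
0 & (2,1) & (0,0)\\
1 & (0,0) & (1,2).
\end{array}
\]
Each strictly prefers any action to which he thinks the other gives probability above $2/3$. Write their action distribution as $p=(p_{00},p_{01},p_{10},p_{11})$, and let $m=p_{01}+p_{10}$. Their three Nash equilibria give
\[
\nu^1=(1,0,0,0),\qquad \nu^2=(0,0,0,1),\qquad \nu^3=\tfrac19(2,4,1,2).
\]
Let $L>0$ solve $a+(b-a)(2-L/2)=c$, and define four affine functions of $p$:
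\[
g_1=3p_{00}-\tfrac65m,\quad\ g_2=3p_{11}-\tfrac65m,\quad\ g_3=\tfrac{27}5m,\quad\ g_4=1+L(p_{01}-4p_{10}).
\]
Note that $g_1+g_2+g_3=3$, and that $(g_1,g_2,g_3,g_4)$ equals $(3,0,0,1)$, $(0,3,0,1)$ and $(0,0,3,1)$ at $\nu^1$, $\nu^2$ and $\nu^3$.

Agent 3 chooses $r\in\{1,2,3,4\}$. The principal gets $v=a+(b-a)g_r$, with $g_r$ evaluated at the point mass on $(x_1,x_2)$, and agent 3 gets $-v$. He can always play a constant action. So in any equilibrium in which agents 1 and 2 generate $p$, the principal gets at most
\begin{equation}\label{eq:adversary}
a+(b-a)\min_r g_r(p),
\end{equation}
with equality if agent 3's signal is constant. Also, any mutual best replies of agents 1 and 2 become an equilibrium once agent 3 best replies to them.

Since $\min_rg_r\le1$, no equilibrium pays more than $b$. Under any device, agents 1 and 2 can both always play $0$, and then \eqref{eq:adversary} equals $a$. This proves (i).

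For (ii), show agents 1 and 2 the same uniform draw from three signals, and give agent 3 a constant signal. In equilibrium, agents 1 and 2 play one of $\nu^1,\nu^2,\nu^3$ after each draw, and every such assignment is possible. Then $g_4(p)=1$, and for $r\le3$, $g_r(p)$ is the number of draws assigned to $\nu^r$. So \eqref{eq:adversary} equals $b$ if all three are used and $a$ otherwise.

For (iii), let a direct device have an equilibrium that generates $p$ and pays more than $b'$. By \eqref{eq:adversary}, every $g_r(p)$ exceeds $24/25$. Hence $24/25<g_3(p)<27/25$, which gives $1/6<m<1/5$. In turn,
\[
\min\{p_{00},p_{11}\}>\tfrac8{25}+\tfrac25m>2m.
\]
So, for $i\in\{1,2\}$ and $y\in\{0,1\}$, conditional on agent $i$ playing $y$, the other plays $y$ with probability above $2/3$. This probability is an average of agent $i$'s beliefs across his signals. Thus after some signal he gives $y$ probability above $2/3$, and there he surely plays $y$. The cases $y=0$ and $y=1$ use up both of his signals. After renaming, then, each of the two agents plays his signal, and $p$ is the distribution of their signals.

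In particular, each gives probability above $2/3$ to the other holding the same signal. It is therefore a mutual best reply for both to play the opposite of their signals. This generates $\bar p=(p_{11},p_{10},p_{01},p_{00})$, and
\[
g_4(\bar p)=2-3Lm-g_4(p)<2-L/2.
\]
By \eqref{eq:adversary}, the resulting equilibrium pays less than $c$.
\end{proof}

\subsection{Completing the proof of necessity}

For $a\le b$, let $f(a,b)=\V(\{a,b\})$. By Lemma~\ref{lem:endpoints}, $\V(S)=f(\min S,\max S)$ and $f$ is increasing in both arguments. Hence
\[
h(b)\coloneqq\inf_{c\le b}f(c,b)=\lim_{c\to-\infty}f(c,b)
\]
is increasing, and $h(b)\le f(b,b)=b$.

In the environment of Lemma~\ref{lem:complete}, $W(E)=\V(S(\lambda))=f(a,b)$, while no direct device has value above $\max\{f(a,b'),f(c,b)\}$. So either some such environment is as in Proposition~\ref{prop:failure}, and condition (i) of Theorem~\ref{thm:complete} fails, or
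\begin{equation}\label{eq:step}
f(a,b)\le\max\{f(a,b'),f(c,b)\}\qquad\text{for all }c<a<b.
\end{equation}
To prove both the proposition and (i)$\implies$(iii), it is thus enough to derive (iii) from \eqref{eq:step}.

Letting $c\to-\infty$ gives $f(a,b)\le\max\{f(a,b'),h(b)\}$. Apply this repeatedly along $b_n=a+(24/25)^n(b-a)$. Since $h(b_n)\le h(b)$ and $\V$ is internal,
\[
f(a,b)\le\max\{f(a,b_n),h(b)\}\le\max\{b_n,h(b)\}\longrightarrow\max\{a,h(b)\}.
\]
The reverse inequality holds by internality and the definition of $h$, and the case $a=b$ is trivial. This proves \eqref{eq:formula}.

With the convention $e^{-\infty}=0$, it follows that $|e^{h(b)}-e^{f(a,b)}|\le e^a$ for all $b\ge a$. Letting $a\to-\infty$ shows that $e^h$ is a locally uniform limit of continuous functions, so $h$ is continuous in the extended-real topology. Lastly, any $h$ that satisfies \eqref{eq:formula} has $\inf_{a\le b}\V(\{a,b\})=\inf_{a\le b}\max\{a,h(b)\}=h(b)$, which gives uniqueness. \qed

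\subsection{Sufficiency and the optimal value}

Assume (iii), fix an environment, and let $a=\min\mathsf N(E)$ and $B=B(E)$. Under any device the agents can ignore their signals and play a Nash equilibrium, so $\min S(\lambda)\le a$. With \eqref{eq:classical} and \eqref{eq:formula}, this bounds the value of every device by $\max\{a,h(B)\}$.

One of two obedient direct devices reaches this bound. The device $q^B$ has value at least $h(B)$. The device that draws independent recommendations from a Nash equilibrium has value at least $a$: its signals reveal nothing about the other agents' actions, so each of its equilibria generates a Nash equilibrium. This proves (ii), hence (i), and also Corollary~\ref{cor:value}. \qed

\medskip

Conversely, every $h$ as in (iii) defines an admissible evaluation through \eqref{eq:formula}. It is internal because $h(b)\le b$. It is continuous because $e^{\V(S)}=\max\{e^{\min S},e^{h(\max S)}\}$ is continuous and positive. It satisfies Axiom~\ref{ax:mono} because raising $v$ leaves the equilibria unchanged and so weakly raises both endpoints of the payoff set.

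\end{document}
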